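# Uniqueness of nodal bound states for nonlinear Schrödinger equations with inverse-square potential, vorticity or a trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every $k\ge0$ the equation $-\Delta u+a|x|^{-2}u+u=|u|^pu$ in $\mathbb R^d$ has, up to sign, exactly one radial finite-energy solution with $k$ nodes, and that this solution is radially nondegenerate. This holds for all $d\ge2$, all $a\ge-(d-2)^2/4$ and all energy-subcritical $p$. In particular, planar vortex solitons are determined by their winding number and their number of nodes. The theorem also covers power weights, harmonic traps, annuli and exterior domains. The proof combines shooting from the singular point with an explicit barrier for the linearized equation.

## 1. Introduction

### Known results

Coffman [6] and Kwong [12] proved uniqueness of the positive radial solution of $-\Delta u+u=|u|^pu$. Berestycki and Lions [3] conjectured that there is exactly one radial solution with each prescribed number of nodes. After partial results [1, 7, 9], Tang [20] proved the conjecture for $d\ge3$, in $\mathbb R^d$ and in balls. For $d=2$ see [9, 23] and the discussion in [2].

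Tang's theorem has since been extended to other autonomous nonlinearities [4, 10, 13, 23]. Badalucco [2] extended it to equations $u''+g(r)u'-u+|u|^pu=0$, including hyperbolic space; see [8] for earlier work of this type.

Much less is known when there is a potential or an inner boundary.

* For the inverse-square potential, uniqueness of the *positive* solution is due to Mukherjee, Nam and Nguyen [15]. Yang, Zeng and Zhang [22] gave a shooting proof. General criteria for positive solutions are in [17, 21].
* Iaia and Warchall [11] constructed planar vortices $e^{im\varphi}u(r)$ with any number of nodes. Uniqueness is known for positive profiles [14, 17].
* On annuli, uniqueness of the positive radial solution is in [19]. Nodal uniqueness is known for certain annuli [18].

We prove nodal uniqueness in all these settings.

### The result

Let $d\ge2$, $p>0$, $a\ge-(d-2)^2/4$, $b\in\mathbb R$ and $0\le r_0<r_1\le\infty$. Consider real radial solutions of
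$$
-\Delta u+\frac a{|x|^2}u+U(|x|)u=|x|^{-b}|u|^pu,\qquad r_0<|x|<r_1. \tag{1}
$$
Put
$$
\nu=\sqrt{a+\tfrac{(d-2)^2}4},\qquad \sigma=2-b-\tfrac{p(d-2)}2,\qquad \theta=\frac\sigma p,\qquad \kappa=\frac\sigma{p+4}.
$$
With $r=e^t$, $t_i=\log r_i$ and $y(t)=r^{(d-2)/2}u(r)$, equation (1) becomes
$$
y''=(V-X)y,\qquad V=\nu^2+e^{2t}U(e^t),\qquad X=e^{\sigma t}|y|^p. \tag{2}
$$

A **state** is a nontrivial solution of (2) on $(t_0,t_1)$ that vanishes at each finite endpoint and satisfies
$$
\int_{t_0}^{t_1}(y'^2+|V|y^2)\,dt<\infty.
$$
Its **nodes** are its zeros in $(t_0,t_1)$. For $U=1$ on $\mathbb R^d$, the energy condition means $u\in H^1$ if $d\ge3$ and $\nu>0$. It means $e^{im\varphi}u\in H^1$ if $d=2$ and $a=m^2$.

A state is **radially nondegenerate** if the linearized equation
$$
z''=(V-(p+1)X)z \tag{3}
$$
has no nontrivial solution satisfying the same boundary and energy conditions.

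Write $w(t)=U(e^t)$. We assume:

* **(H0)** $\kappa<\frac12$. If $r_0=0$, then also $\sigma>0$.
* **(H1)** $w\in C^2(\mathbb R)$ is convex and bounded near $-\infty$. If $r_1=\infty$, then $w$ is positive somewhere.
* **(H2)** If $p>\sigma$, then $w\ge0$.
* **(H3)** If $p>4$, then $w>0$, $\log w$ is convex, and either $\nu\ge|\kappa|$ or $0<\sigma\le2$.

Here $\sigma>0$ is energy subcriticality, $p>\sigma$ is mass supercriticality, and $\kappa<\frac12$ means $b>-p(d-1)/2$.

**Theorem.** *Assume (H0)–(H3) and let $k\ge0$. Up to sign, (1) has at most one state with exactly $k$ nodes, and such a state is radially nondegenerate. If $U\ge0$, it exists.*

**Corollary.** *For every $k\ge0$, each of the following problems has exactly one $k$-node state up to sign, and that state is radially nondegenerate.*

**(a)** *The equation $-\Delta u+a|x|^{-2}u+u=|x|^{-b}|u|^pu$ in $\mathbb R^d$, for $d\ge2$, $a\ge-(d-2)^2/4$, $b\ge0$ and $p(d-2)<4-2b$.*

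**(b)** *The profile equation for solutions $v=e^{im\varphi}u(r)$ of $-\Delta v+v=|v|^pv$ in $\mathbb R^2$, for all $m\in\mathbb Z$ and $p>0$.*

**(c)** *Problem (a) with the term $u$ replaced by $(\omega+|x|^2)u$, for $\omega\ge0$.*

**(d)** *The Dirichlet problem for $-\Delta u+u=|u|^pu$ in any annulus or exterior of a ball, for $d\ge2$ and all $p>0$.*

**(e)** *The equation $-\Delta u+u=|x|^{-b}|u|^pu$ in $\mathbb R^d$, for $d\ge3$ and $-p(d-1)/2<b<2-p(d-2)/2$.*

*If $p\le4/d$, then "at most one" and radial nondegeneracy also hold for:*

**(f)** *Problem (c) with $b=0$ and any $\omega\in\mathbb R$, and the Dirichlet problem for $-\Delta u=\lambda u+|u|^pu$ in a ball or annulus with any $\lambda\in\mathbb R$.*

*Proof.* In (a)–(c) we have $0<\sigma\le2$, and $w=1$ and $w=\omega+e^{2t}$ are log-convex. In (d) we have $\sigma=2-p\nu\le2$, and $\sigma\le0$ implies $|\kappa|<\nu$. In (e) we have $0<\kappa<\frac12\le\nu$. In (f) we have $p\le\sigma\le2$, so (H2) and (H3) are vacuous. ∎

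To our knowledge, for $k\ge1$ none of (a)–(f) was known in this generality. Equation (a) reduces to the potential-free equation, in real dimension $2+2\nu$, when $\sigma+p\nu=2$. The results of [2, 9, 20, 23] concern that case, which for $b=0$ means $a=0$. We do not use those results, so we also obtain a short new proof of Tang's uniqueness theorem. We make no claim about nonradial perturbations, or about mass-supercritical $p$ when $U$ takes negative values.

### Method

We start from the idea of Yang, Zeng and Zhang [22]. In logarithmic coordinates, the finite-energy solutions near the singularity form a one-parameter family, labelled by their leading coefficient. A Pohozaev function controls the logarithmic derivative $y'/y$. This control determines the number of zeros of the variation $z$ of the family.

In [22] the control is the monotonicity of $y'/y$, which fails for repulsive potentials. We replace it by the positivity of a generalized Pohozaev function of Yanagida and Shioji–Watanabe type [17, 21].

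The new ingredient is Proposition 4. It gives an explicit barrier for the Riccati equation of $z$, with at most one pole in each nodal interval and *the same value at every node*. Picone's identity [16] then carries the zero count across all nodes. The final passage from zero counts to uniqueness follows the usual shooting scheme [6, 20].

## 2. The shooting family

Set $W=e^{2t}w$, so that $V=\nu^2+W$, and set $Y=V'/2=e^{2t}(w+w'/2)$. By (H1), $w'\ge0$ and $w'\to0$ at $-\infty$. Hence
$$
Y\ge W,\qquad Y'\ge2Y,\qquad W,Y=O(e^{2t})\ \text{ as }t\to-\infty. \tag{4}
$$
Solutions of (2) do not blow up in finite time, because $\mathcal H=y'^2+y^2+\frac2{p+2}Xy^2$ satisfies $|\mathcal H'|\le(|V+1|+|\sigma|)\mathcal H$. Zeros of nontrivial solutions are simple.

If $t_0>-\infty$, let $y_\alpha$ be the solution with $y_\alpha(t_0)=0$ and $y_\alpha'(t_0)=\alpha$. If $t_0=-\infty$, we use the following version of the parametrization in [22].

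**Lemma 1.** *Let $t_0=-\infty$. There are solutions $y_\alpha$ of (2), for $\alpha\in\mathbb R$, which are odd and $C^1$ in $\alpha$, such that with $z_\alpha=\partial_\alpha y_\alpha$,*
$$
e^{-\nu t}(y_\alpha,y_\alpha')\to\alpha(1,\nu),\qquad e^{-\nu t}(z_\alpha,z_\alpha')\to(1,\nu)\qquad(t\to-\infty),
$$
*locally uniformly in $\alpha$. Every state is some $y_\alpha$. Every solution of (3) along $y_\alpha$ with finite energy near $-\infty$ is a multiple of $z_\alpha$.*

*Proof.* Put $y=e^{\nu t}v$ and $\Gamma(s)=\int_0^se^{-2\nu\rho}d\rho\le s$. Consider
$$
v(t)=\alpha+\int_{-\infty}^t\Gamma(t-s)\Big(W(s)-e^{(\sigma+p\nu)s}|v(s)|^p\Big)v(s)\,ds. \tag{5}
$$
The coefficients decay exponentially at $-\infty$. So for bounded $\alpha$ and $T$ sufficiently negative, the right side is a $C^1$ uniform contraction on a ball of $C_b((-\infty,T])$. Its fixed point gives $y_\alpha$. The limits follow from (5) and its derivatives in $t$ and $\alpha$.

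If $y$ is a state, then $y'\in L^2$ gives $y=O(|t|^{1/2})$ at $-\infty$. Thus $y$ solves the linear equation $\phi''=(\nu^2+W-X)\phi$, where $W-X=O(e^{\varepsilon t})$ for some $\varepsilon>0$. The linear version of (5) gives a solution $\phi_1\sim e^{\nu t}$. The independent solution $\phi_1\int_t^T\phi_1^{-2}$ grows at least like $|t|$. Hence $y=\alpha\phi_1$ for some $\alpha$, so $e^{-\nu t}y$ solves (5) and $y=y_\alpha$. The same linear argument applies to (3). ∎

The last two assertions of Lemma 1 are immediate when $t_0>-\infty$, with the Dirichlet condition at $t_0$ in place of finite energy. In both cases we consider $y_\alpha$ on all of $(t_0,\infty)$. For $\alpha$ in a compact subset of $(0,\infty)$, its zeros stay away from $t_0$.

**Decay at infinity.** Let $t_1=\infty$. By (H1), $V\ge W\ge c_0e^{2t}$ for $t\ge T_0$, with $c_0>0$. Let $\tau>t\ge T_0$ be a zero of $y$, or let $\tau=\infty$ if $y$ has finite energy. Then
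$$
y(t)^2\le2\int_t^\tau|yy'|\le c_0^{-1/2}e^{-t}\int_t^\tau(y'^2+Vy^2). \tag{6}
$$
Since $\kappa<\frac12$ means $\sigma-\frac p2<2$, every state satisfies
$$
y\to0,\qquad X=o(e^{2t})\qquad(t\to\infty). \tag{7}
$$
For a state with finitely many nodes, it follows that $|y|''\ge\frac12V|y|$ for large $t$. By the maximum principle, $y=O(e^{-\lambda t})$ for every $\lambda$. Also $|y|$ is eventually convex and decreasing, so $\int^\infty V|y|<\infty$. Therefore
$$
\int^\infty e^{\lambda t}Vy^2\,dt<\infty\quad\text{for every }\lambda\in\mathbb R. \tag{8}
$$

In Sections 3–5 we fix $\alpha>0$ and write $y=y_\alpha$ and $z=\partial_\alpha y_\alpha$. A **nodal interval** is a component $J=(t_-,t_+)$ of $\{t>t_0:y(t)\ne0\}$. We allow $t_+=\infty$ only when $t_1=\infty$ and $y$ is a state.

## 3. A Pohozaev inequality

On a nodal interval define
$$
\eta=\frac{y'}y,\qquad \xi=\eta+\kappa,\qquad K=\frac p{p+2}X,\qquad \mu=\kappa^2-\nu^2,
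$$
$$
E=\xi^2+\mu-W+\frac2pK,\qquad D=-\eta'.
$$
By (2),
$$
D=\eta^2+X-V=E+K-2\kappa\xi. \tag{9}
$$
Since $\sigma=(p+4)\kappa$, we have $K'=(p\xi+4\kappa)K$. Together with $\xi'=-D$ this gives
$$
E'=(4\kappa-2\xi)E-2h,\qquad h=Y-2\kappa W+2\kappa\mu. \tag{10}
$$

**Lemma 2.** *$E>0$ on every nodal interval $J$.*

*Proof.* Put $P=e^{-2\kappa t}y^2E$. By (10),
$$
P'=-2e^{-2\kappa t}y^2h,\qquad e^{-2t}h=(1-2\kappa)w+\tfrac12w'+2\kappa\mu e^{-2t}.
$$
First, $P>0$ near both ends of $J$:

* At a finite endpoint, $P$ tends to $e^{-2\kappa t}y'^2>0$.
* If $t_-=-\infty$, then $\kappa>0$ and $E\to2\kappa(\nu+\kappa)>0$.
* If $t_+=\infty$, then $h>0$ for large $t$, so $P$ is eventually strictly decreasing. Also $P\ge-e^{-2\kappa t}Vy^2$, so (8) gives $\lim P\ge0$.

Suppose $\kappa\mu\le0$. Then $e^{-2t}h$ is nondecreasing. So $P$ is first nondecreasing and then nonincreasing, either part possibly being empty. Hence $P>0$ on $J$.

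Suppose $\kappa\mu>0$, and let $t\in J$. If $w(t)\ge0$, then $h>0$ on $[t,t_+)$, so $P$ decreases there and $P(t)>0$. If $w(t)<0$, then (H2) gives $\sigma\ge p$. Hence $\kappa>0$ and $\mu>0$, and $E(t)>0$ by its definition. ∎

The next lemma is needed only for $p>4$. In that case $\sigma<(p+4)/2<p$, so $\theta<1$. Write $\theta_+=\max(\theta,0)$.

**Lemma 3.** *Let $p>4$ and $\Omega=E+K+\frac p2\xi^2$. On every nodal interval,*
$$
\Big(\frac p2-2\Big)\Omega-(p+2)E<2(1-\theta_+)\frac{\Omega^2}W. \tag{11}
$$

*Proof.* We have $\Omega>0$ and
$$
\Omega=E+\tfrac p2(E-\mu+W). \tag{12}
$$
At a point where $E\ge\mu$, we get $\Omega>\frac p2W$. The right side of (11) then exceeds $p(1-\theta_+)\Omega$, and $p(1-\theta_+)>\frac p2-2$ by (H0).

Now consider a point $\bar t$ where $E<\mu$. Then $\mu>0$, so (H3) gives $0<\sigma\le2$. Hence $0<\theta<\frac12$ and $0<\kappa/(1-2\kappa)\le2/p$.

Wherever $E\le\mu$ we have $\xi^2\le W$. So (10) and $Y\ge W$ give
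$$
E'=-2\xi E+4\kappa(E-\mu)-2(Y-2\kappa W)\le-2\sqrt W\big((1-2\kappa)\sqrt W-\mu\big).
$$
Suppose $(1-2\kappa)\sqrt{W(\bar t)}>\mu$. Since $W$ is increasing, $E$ then stays below $\mu$ on $[\bar t,t_+)$, with $E'\le-\varepsilon<0$. This is impossible: $E\to+\infty$ at $t_+$ if $t_+$ is finite, and $E>0$ on $[\bar t,\infty)$ otherwise.

Therefore, at $\bar t$, using $\mu\le\kappa^2$,
$$
W\le\frac{\mu^2}{(1-2\kappa)^2}\le\frac{4\mu}{p^2}.
$$
By (12),
$$
(p+2)E=2\Omega+p(\mu-W)>p\Big(\frac{p^2}4-1\Big)W\ge\frac{p^2}{16}W.
$$
Since $2(1-\theta)>1$, the arithmetic–geometric mean inequality gives
$$
(p+2)E+2(1-\theta)\frac{\Omega^2}W>\frac{p^2}{16}W+\frac{\Omega^2}W\ge\frac p2\Omega.
$$
This implies (11). ∎

## 4. The barrier

Let $\gamma=\min(\theta,1)$.

**Proposition 4.** *On every nodal interval $J$ there is a function $\Psi$, of class $C^1$ except at at most one point $t_*\in J$, with the following properties.*

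**(i)** *$R:=\Psi'+\Psi^2+(p+1)X-V\le0$. If $t_+=\infty$, then $R<0$ for large $t$.*

**(ii)** *$\Psi=O(|t-t_*|^{-1})$ near $t_*$.*

**(iii)** *$\Psi\to\gamma$ at each finite endpoint of $J$. If $t_-=-\infty$, then $\Psi\to\nu$ there.*

*Proof.* **Step 1: an identity.** Let $\ell=j\xi+\ell_0$, with constants $j>0$ and $\ell_0\ge0$ chosen in Step 2. Put
$$
\delta=\theta-\gamma\ge0,\qquad q=\eta+\gamma,\qquad f=Y-\delta K,\qquad \Omega=D+q\ell,\qquad \Xi=q\Omega-f.
$$
Where $\Xi\neq0$, define
$$
\boxed{\ \Psi=\eta+\ell-\frac{\Omega^2}{\Xi}\ }
$$
We use the abbreviations
$$
g=2Y-p\delta X=2f-p\delta K,\qquad N=pX-jD+2\eta\ell+\ell^2,
$$
$$
c=Y'-2\gamma Y+\delta(2\gamma-p\delta)K.
$$
The basic derivatives are
$$
q'=-D,\qquad \ell'=-jD,\qquad K'=p(q+\delta)K,\qquad D'=-2\eta D+pqX-g.
$$
From them we obtain, in turn,
$$
\begin{aligned}
\Omega'&=qN-(2\eta+\ell)\Omega-g,\\
f'&=c+qg-2\eta f,\\
\Xi'&=-\Omega^2-2\eta\Xi+q^2N-2qg-c.
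\end{aligned} \tag{13}
$$
By (9), $(\eta+\ell)'+(\eta+\ell)^2+(p+1)X-V=N$. Hence
$$
\Xi^2R=N\Xi^2-2\Omega\Omega'\Xi+\Omega^2\Xi'-2(\eta+\ell)\Omega^2\Xi+\Omega^4.
$$
Insert (13). The terms in $\Omega^4$ and $\Omega^2\Xi$ cancel, leaving
$$
\Xi^2R=N(\Xi-q\Omega)^2+2g\Omega(\Xi-q\Omega)-c\Omega^2=Nf^2-2gf\Omega-c\Omega^2.
$$
Define
$$
B=N-4\Omega,\qquad \mathcal Q(s_1,s_2)=Bs_1^2+2p\delta Ks_1s_2-cs_2^2.
$$
Using $g=2f-p\delta K$, we conclude that
$$
\Xi^2R=\mathcal Q(f,\Omega)\quad\text{where }\Xi\ne0, \tag{14}
$$
$$
\Xi'=-\Omega^2+\mathcal Q(q,1)\quad\text{where }\Xi=0. \tag{15}
$$
Finally, (9) and $pX=(p+2)K$ give
$$
B=(p-2-j)K-(j+4)E+2(j+4)\kappa\xi+\ell(\ell-2\xi+2\kappa-4\gamma). \tag{16}
$$

**Step 2: the choice of $\ell$.** We choose $\ell$ so that the following two properties hold on $J$:

* (A) $\mathcal Q(f,\Omega)\le0$, with strict inequality where $f\ne0$.
* (B) $\Xi'<0$ at every zero of $\Xi$.

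*Case $\theta<1$.* Here $\gamma=\theta$, $\delta=0$, $f=Y$ and $q=\xi+4\kappa/p$. Take $\ell=\frac p2\xi$. By (9) and Lemma 2,
$$
\Omega=E+K+\tfrac p2\xi^2>0.
$$
In (16), the coefficient of $\xi$ is $(p+8)\kappa+p\kappa-2\sigma=0$. Thus
$$
B=\big(\tfrac p2-2\big)\big(K+\tfrac p2\xi^2\big)-\big(\tfrac p2+4\big)E=\big(\tfrac p2-2\big)\Omega-(p+2)E.
$$
Moreover $\mathcal Q(f,\Omega)=BY^2-c\Omega^2$, with $c=Y'-2\theta Y$.

If $p\le4$, then $B<0$. By (4) and (H2), $c\ge2(1-\theta)Y\ge0$. This gives (A).

If $p>4$, then $W$ is log-convex by (H3), which means $Y'\ge2Y^2/W$. Also $0<Y\le Y^2/W$ by (4). So $c\ge2(1-\theta_+)Y^2/W$, and Lemma 3 gives (A).

At a zero of $\Xi$ we have $q=f/\Omega$, so $\mathcal Q(q,1)\le0$. Then (15) gives (B).

*Case $\theta\ge1$.* Here $\gamma=1$ and $p\delta=\sigma-p$. Since $p\le\sigma<(p+4)/2$, we have $p<4$ and $0<\kappa<\frac12$. Take $\ell=2\xi+4-8\kappa$. The last factor in (16) equals $-6\kappa$, so
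$$
B=-(4-p)K-6E-24\kappa(1-2\kappa).
$$
By (4), $c\ge\delta(2-p\delta)K$. Therefore
$$
\mathcal Q(s_1,s_2)\le-6Es_1^2-K\Big[(4-p)s_1^2-2p\delta s_1s_2+\delta(2-p\delta)s_2^2\Big].
$$
The form in brackets is nonnegative, since $4-p>0$ and its determinant is
$$
(4-p)\delta(2-p\delta)-p^2\delta^2=2\delta(p+4-2\sigma)\ge0.
$$
Thus $\mathcal Q(s_1,s_2)\le-6Es_1^2$, which gives (A).

At a zero of $\Xi$, (15) gives $\Xi'\le-\Omega^2-6Eq^2$. This is negative if $q\ne0$. If $q=0$, then $\xi=\kappa-1$ and $\Omega=D=E+K+2\kappa(1-\kappa)>0$. This proves (B).

**Step 3: conclusion.** By (B), $\Xi$ has at most one zero $t_*$ in $J$, and it is simple. This gives (ii).

Property (i) follows from (14) and (A). Indeed, if $t_+=\infty$, then $f>0$ for large $t$ by (4) and (7).

For (iii), where $q\ne0$ we can write
$$
\Psi=\eta-\frac Dq-\frac{f\Omega}{q\Xi}=\frac{\gamma\eta+V-X}{\eta+\gamma}-\frac{f\Omega}{q\Xi}.
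$$
At a finite endpoint, $|\eta|\to\infty$ while $V$, $X$ and $f$ stay bounded. Also $\Omega\sim(1+j)\eta^2$ and $\Xi\sim(1+j)\eta^3$. So $\Psi\to\gamma$.

If $t_-=-\infty$, then $\kappa,\gamma>0$. As $t\to-\infty$ we have $\eta\to\nu$ and $D,f\to0$, while $q$ and $\ell$ have positive limits. So $\Xi$ has a positive limit and $\Psi\to\nu$. ∎

## 5. Zeros of the variation

**Proposition 5.** *The function $z$ has exactly one zero in each nodal interval $J$. If $t_+<\infty$, then $z(t_+)\ne0$. If $t_+=\infty$, then $z$ is unbounded as $t\to\infty$.*

*Proof.* **At least one zero.** The Wronskian $M=y'z-yz'$ satisfies
$$
M'=pXyz. \tag{17}
$$
Suppose $z$ has no zero in $J$. Changing the signs of $y$ and $z$ if necessary, assume both are positive on $J$. Then $M$ is strictly increasing, and its limit at $t_-$ is nonnegative.

If $t_+<\infty$, this contradicts $M(t_+)=y'(t_+)z(t_+)\le0$. If $t_+=\infty$, then $(z/y)'=-M/y^2\to-\infty$ by (7), which contradicts $z/y>0$.

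**At most one zero.** Put $G=z(z'-\Psi z)$. By (3), Picone's identity reads
$$
G'=(z'-\Psi z)^2-Rz^2\ge0\qquad\text{on }J\setminus\{t_*\}. \tag{18}
$$
At a zero of $y$, Proposition 4(iii) shows that $G$ has the limit $zz'-\gamma z^2$ from within either adjacent nodal interval. At $t_0$ its limit is $0$. This follows from $z(t_0)=0$ if $t_0$ is finite, and from Lemma 1 and $\Psi\to\nu$ otherwise.

We proceed by induction over the nodal intervals. Assume $G(t_-)\ge0$. We prove the assertions for $J$, together with $G(t_+)\ge0$ when $t_+$ is finite.

Let $s\in(t_-,t_+]$ be a finite zero of $z$ with $s\ne t_*$. It is simple, and $\Psi$ is bounded near it. Hence
$$
G<0\quad\text{immediately to the left of }s. \tag{19}
$$
By (18), $G\ge0$ on $(t_-,t_*)$, or on all of $J$ if there is no pole. So $z$ has no zero there. Since $z$ does vanish in $J$, the pole exists, and every zero $s\in J$ of $z$ satisfies $s\ge t_*$.

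Take such a zero $s$. Then $G(t)\to0$ as $t\downarrow s$; when $s=t_*$ this uses Proposition 4(ii). By (18), $G\ge0$ on $(s,t_+)$. By (19), $z$ has no zero in $(s,t_+)$, nor at $t_+$ if it is finite. Thus the zero is unique and the induction continues.

**Growth.** If $t_+=\infty$, then $R<0$ for large $t$, so $G>0$ on some half-line $[T,\infty)$. There (18) gives $G'\ge G^2/z^2$. Hence $\int_T^\infty z^{-2}\le1/G(T)<\infty$, and $z$ is unbounded. ∎

## 6. Proof of the Theorem

By oddness it suffices to consider $\alpha>0$. For $n\ge1$, let $\mathcal N_n$ be the set of $\alpha>0$ for which $y_\alpha$ has at least $n$ zeros in $(t_0,\infty)$. This set is open, and the $n$-th zero $\tau_n(\alpha)$ is $C^1$ on it.

By Proposition 5, $z_\alpha(\tau_n)$ has sign $(-1)^n$. So does $y_\alpha'(\tau_n)$. Hence
$$
y_\alpha'(\tau_n)z_\alpha(\tau_n)>0,\qquad \tau_n'(\alpha)=-\frac{z_\alpha(\tau_n)}{y_\alpha'(\tau_n)}<0. \tag{20}
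$$
Suppose a component of $\mathcal N_n$ had a finite right endpoint $\beta$. By (20), the first $n$ zeros would stay in a compact subset of $(t_0,\infty)$ as $\alpha\uparrow\beta$. They cannot merge, since the zeros of $y_\beta$ are simple. So $\beta\in\mathcal N_n$, a contradiction. Therefore
$$
\mathcal N_{k+1}\ \text{ is empty or is a half-line }(\alpha_k,\infty),\quad\alpha_k\ge0. \tag{21}
$$

### Uniqueness and nondegeneracy

**Case $t_1<\infty$.** The solution $y_\alpha$ is a $k$-node state exactly when $\tau_{k+1}(\alpha)=t_1$. By (20) and (21), this holds for at most one $\alpha$. A solution of (3) satisfying the condition at $t_0$ is a multiple of $z_\alpha$, and $z_\alpha(t_1)\ne0$. This is nondegeneracy.

**Case $t_1=\infty$.** Let $y=y_\beta$ be a $k$-node state and $z=z_\beta$. By Proposition 5, $z$ is unbounded, whereas finite-energy functions tend to zero by (6). This proves nondegeneracy.

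For uniqueness, multiply the whole family by $(-1)^k$. Since $y$ has $k$ zeros and $z$ has $k+1$, we then have $y>0>z$ for large $t$. By (7) and the unboundedness of $z$, there is a $T$ such that
$$
y>0\ \text{ and }\ (p+1)X<V\ \text{ on }[T,\infty),\qquad z(T)<0,\qquad z'(T)<0.
$$
Let $\alpha>\beta$ be close to $\beta$. Then $y_\alpha$ has $k$ zeros in $(t_0,T)$ and $y_\alpha(T)>0$. The difference $\rho=y-y_\alpha$ satisfies $\rho(T)>0$ and $\rho'(T)>0$.

Suppose $y_\alpha>0$ on $[T,\infty)$. As long as $\rho>0$, the mean value theorem gives
$$
\rho''\ge(V-(p+1)X)\rho>0.
$$
So $\rho$ stays positive and increasing. This contradicts $\rho<y\to0$.

Thus $\alpha\in\mathcal N_{k+1}$ for all $\alpha$ slightly above $\beta$, while $\beta\notin\mathcal N_{k+1}$. By (21), $\beta=\alpha_k$. This proves uniqueness.

### Existence when $U\ge0$

**Step 1: large $\alpha$.** We show that for each $n$, the set $\mathcal N_n$ contains all large $\alpha$, and that $\tau_n(\alpha)\to t_0$ as $\alpha\to\infty$. The rescaling argument is standard; compare [5].

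If $t_0$ is finite, put $\lambda=\alpha^{p/(p+2)}$. The functions $\lambda^{-2/p}y_\alpha(t_0+s/\lambda)$ converge in $C^1_{\rm loc}$ to the solution of
$$
v''+e^{\sigma t_0}|v|^pv=0,\qquad v(0)=0,\quad v'(0)=1.
$$
This solution is periodic and changes sign, which gives the claim.

If $t_0=-\infty$, write $\alpha=e^{(\theta+\nu)\lambda}$. By (5), the functions $e^{-\theta\lambda}y_\alpha(s-\lambda)$ converge in $C^1_{\rm loc}$ to the solution $v$ given by Lemma 1 for $W=0$ and $\alpha=1$. It suffices to show that $v$ has infinitely many zeros. The function
$$
H=v'^2-\nu^2v^2+\tfrac2{p+2}e^{\sigma s}|v|^{p+2}
$$
vanishes at $-\infty$ and has derivative $\frac{2\sigma}{p+2}e^{\sigma s}|v|^{p+2}$. So $H\ge H(0)>0$ for $s\ge0$.

If $v\ne0$ for all large $s$, then $\eta=v'/v$ satisfies there
$$
-\eta'=\frac H{v^2}+\frac p{p+2}e^{\sigma s}|v|^p\ge\inf_{x>0}\Big(\frac{H(0)}{x^2}+\frac p{p+2}x^p\Big)>0.
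$$
So $\eta\to-\infty$. Then $\eta'\le\nu^2-\eta^2$ forces $\eta$ to blow up in finite time, a contradiction.

**Step 2: bounded domains.** As $\alpha\to0$, the quotient $y_\alpha/\alpha$ converges to $z_0$, which solves $z_0''=Vz_0$. The convergence is in $C^1$ on compact intervals. If $t_0=-\infty$, it is also uniform near $-\infty$ after multiplication by $e^{-\nu t}$.

Since $V\ge0$, we have $z_0>0$ and $z_0'\ge0$ on $(t_0,\infty)$, and $z_0'(T)>0$ whenever $V(T)>0$. Thus for fixed $T>t_0$ and small $\alpha$,
$$
y_\alpha>0\ \text{ on }(t_0,T],\qquad\text{and}\qquad y_\alpha'(T)>0\ \text{ if }V(T)>0. \tag{22}
$$
It follows that $\tau_{k+1}(\alpha)\to\infty$ as $\alpha\downarrow\alpha_k$. If $\alpha_k=0$, this is (22). If $\alpha_k>0$, a finite limit would put $\alpha_k$ in $\mathcal N_{k+1}$.

Together with Step 1, this shows that $\tau_{k+1}$ takes every value in $(t_0,\infty)$. This proves existence for $t_1<\infty$.

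**Step 3: unbounded domains.** Let $t_1=\infty$. For $\alpha>\alpha_k$ write $\tau=\tau_{k+1}(\alpha)$. Integration by parts gives
$$
\mathcal I(\alpha):=\int_{t_0}^\tau(y_\alpha'^2+Vy_\alpha^2)\,dt=\int_{t_0}^\tau e^{\sigma t}|y_\alpha|^{p+2}\,dt.
$$
By (17) and (20),
$$
\mathcal I'(\alpha)=(p+2)\int_{t_0}^\tau e^{\sigma t}|y_\alpha|^py_\alpha z_\alpha\,dt=\frac{p+2}p\,y_\alpha'(\tau)z_\alpha(\tau)>0.
$$
So $\mathcal I$ stays bounded as $\alpha\downarrow\alpha_k$.

By (6), there is a $T$, independent of $\alpha$ near $\alpha_k$, such that $e^{\sigma t}|y_\alpha|^p<V$ on $[T,\tau]$. On this interval $y_\alpha y_\alpha'$ is strictly increasing, and it vanishes at $\tau$. Hence $y_\alpha y_\alpha'<0$ on $[T,\tau)$.

Comparing with (22) gives $\alpha_k>0$. Moreover, the first $k$ zeros of $y_\alpha$ lie below $T$, so $y_{\alpha_k}$ has at least $k$ zeros. It has exactly $k$, because $\alpha_k\notin\mathcal N_{k+1}$. It has finite energy by Fatou's lemma. Thus $y_{\alpha_k}$ is a $k$-node state. ∎
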